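\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[Nonnegative kernels and regular curves]{Nonnegative kernels and regular curves in the Heisenberg group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ve}{\varepsilon}
\newcommand{\He}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stm}{\setminus}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

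\begin{document}

\begin{abstract}
Let $E$ be a $1$-regular subset of the Heisenberg group. Chousionis and Li found a nonnegative kernel whose singular integral is bounded in $L^2(E)$ whenever $E$ lies in a $1$-regular curve, and a second one whose boundedness forces $E$ to lie in such a curve. We give short, self-contained proofs of both theorems, in the sharp form in which a single kernel serves for both. The proofs use no $T(1)$ theorem, no traveling salesman theorem, no intrinsic Lipschitz graphs and no Menger curvature. Boundedness is reduced directly to the Hardy--Littlewood maximal theorem. The curve is obtained from one inequality for minimal spanning trees.
\end{abstract}

\maketitle

\section{Introduction}

Whether a singular integral is bounded on a lower dimensional set depends on the geometry of the set. The model case is the Cauchy transform
$$C_Ef\,(\zeta)=\int_E\frac{f(w)}{\zeta-w}\,d\ha^1(w)$$
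on a $1$-regular set $E$ in the plane. By theorems of David \cite{Da} and of Mattila, Melnikov and Verdera \cite{MMV}, it is bounded in $L^2(E)$ exactly when $E$ is a subset of a $1$-regular curve. The cancellation of the kernel is essential here. Chousionis and Li \cite{CL} discovered that in the Heisenberg group rectifiability is detected by kernels with no cancellation at all.

We realize the \emph{Heisenberg group} $\He$ as $\R^3$ with the product
$$(x,y,z)\cdot(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+(xy'-yx')/2\bigr).$$
Distances, and the Hausdorff measure $\ha^1$, refer to the Kor\'anyi metric
$$d(p,q)=N(q^{-1}\cdot p),\qquad N(x,y,z)=\bigl((x^2+y^2)^2+z^2\bigr)^{1/4}.$$
For $p=(x,y,z)\neq0$ and $m>0$ put
$$\Omega(p)=\frac{|z|^{1/2}}{N(p)},\qquad k_m(p)=\frac{\Omega(p)^m}{N(p)},$$
and for a $1$-regular set $E\subset\He$ (see Definition \ref{d:regular}) consider the operators
$$T_m^\ve f\,(p)=\int_{E\stm B(p,\ve)}k_m(q^{-1}\cdot p)f(q)\,d\ha^1(q),\qquad\ve>0.$$
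The purpose of this paper is to give elementary proofs of the following results.

\begin{thm}\label{necesthm}
Let $m\geq4$. If the $1$-regular set $E$ lies in a $1$-regular curve, then the operators $T_m^\ve$ are bounded in $L^2(E)$, uniformly in $\ve$.
\end{thm}

\begin{corollary}\label{pvcor}
Under the same assumptions, for each $f\in L^2(E)$ the limit $\mathrm{p.v.}T_mf=\lim_{\ve\to0}T_m^\ve f$ exists almost everywhere on $E$, and $\mathrm{p.v.}T_m$ is a bounded operator in $L^2(E)$.
\end{corollary}

\begin{thm}\label{suffthm}
Let $0<m\leq4$ and let $E$ be $1$-regular. If the operators $T_m^\ve$ are bounded in $L^2(E)$, uniformly in $\ve$, then $E$ lies in a $1$-regular curve.
\end{thm}

The two main theorems of \cite{CL} are Theorem \ref{necesthm} for $m=8$ and Theorem \ref{suffthm} for $m=2$. Since $\Omega\leq1$, the strongest case of each statement is $m=4$. In that case Theorem \ref{necesthm} is due to F\"assler and Orponen \cite[Theorem 1.7]{FO}, and Theorem \ref{suffthm} to Chousionis, Li and Zhang \cite{CLZ}. Zhang \cite{Zh} showed that Theorem \ref{necesthm} fails for every $m<4$. Thus the statements are known, and our contribution is the proof.

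The existing proofs rest on substantial machinery. For boundedness, \cite{CL} combines the Heisenberg traveling salesman theorem of Li and Schul \cite{LS} with the $T(1)$ theorem. The proof in \cite{FO} treats intrinsic Lipschitz graphs first. It then uses the weak geometric lemma and big horizontal projections to find big pieces of such graphs in a regular curve, and concludes with a transference theorem for Calder\'on--Zygmund operators. For the converse, both \cite{CL} and \cite{CLZ} estimate a Menger curvature integral. The curve is then supplied by a theorem of Hahlomaa \cite{Ha}, completed by a local-to-global theorem of F\"assler and Violo \cite{FV}. We use none of these results. Our only external tools are Plancherel's theorem, the maximal theorem, and the classical facts about sets of finite length listed in Section \ref{sec:prelim}.

Let us describe the two arguments. For Theorem \ref{necesthm} we never need a graph. Vertical displacement along \emph{any} Lipschitz path is a signed area, so it satisfies a square function estimate in the parameter. On the set of times at which an arc sets a suitable record for the distance from its starting point, parameter and distance are comparable. This bounds a geometric square function on a fixed portion of every ball. As the kernel is nonnegative, one application of Fubini's theorem then gives
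$$|\langle T_4^\ve f,g\rangle|\lesssim\int\cM f\,\cM g,$$
where $\cM$ is the maximal operator on the curve.

For Theorem \ref{suffthm} we consider minimal spanning trees of finer and finer nets of $E$. At scale $r$ we charge an edge of length $\ell$ the cost $\ell+\min\{\ell,Mr\}$. When $r$ is halved, new points can be inserted along the short edges at a price controlled by $\Omega^4$. Meanwhile each long edge becomes cheaper, which pays for the new points appearing near its ends. Choosing the nets at random turns the sum of all the errors into the double integral of $k_4$.

Several of the ideas have classical sources. Finding a big piece of a regular curve by a rising sun argument goes back to David \cite{Da}, and big pieces are also the strategy of \cite{FO}. Estimate \eqref{e:dorronsoro} is a one-dimensional case of Dorronsoro's theorem \cite{Do}. We pass from a big piece to the whole set with a Marcinkiewicz integral, as in the stability of geometric lemmas under big pieces \cite{DS,BHHLN}. The final use of Fubini's theorem comes from the tent space duality argument of Coifman, Meyer and Stein \cite{CMS}. In the converse, Lemma \ref{l:line} is a variant of \cite[Lemmas 4.2 and 4.3]{CL}, phrased through almost isometric maps to the line as in \cite{FV}. Refining a graph along nets, with long edges paying for loose ends, is the scheme of Jones \cite{Jo}; see also \cite{Ha,BS}. What our cost function removes is the bookkeeping of that scheme. Finally, Lemma \ref{l:minimal} and its extension to unbounded sets are versions of results in \cite[Section 3]{FV}. We prove them only to keep the paper self-contained.

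\section{Preliminaries}\label{sec:prelim}

Balls $B(p,r)$ are closed, hence compact. A set is \emph{$r$-separated} if its points have mutual distances at least $r$. Lebesgue measure on $\R$ is written $|\cdot|$.

\begin{df}\label{d:regular}
An $\ha^1$-measurable set $E\subset\He$ with more than one point is \emph{$1$-regular} if for some $\xi\in(0,1)$
$$\xi r\leq\ha^1(E\cap B(p,r))\leq\xi^{-1}r,\qquad p\in E,\quad0<r\leq\diam E.$$
A \emph{$1$-regular curve} is a closed $1$-regular set which is a Lipschitz image of a closed, possibly unbounded, interval.
\end{df}

The upper bound then holds for all $r>0$. For the parametric definition of regular curves see Remark \ref{r:param}.

Let $\pi(x,y,z)=(x,y)$ and $(x,y)\wedge(x',y')=xy'-yx'$. We write $Z(p,q)$ for the third coordinate of $p^{-1}\cdot q$. Then $Z$ is antisymmetric and
$$d(p,q)^4=|\pi(p)-\pi(q)|^4+Z(p,q)^2.$$
For $p\neq q$ we abbreviate
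$$\Omega(p,q)=\frac{|Z(p,q)|^{1/2}}{d(p,q)},\qquad K(p,q)=k_4(q^{-1}\cdot p)=\frac{Z(p,q)^2}{d(p,q)^5},$$
and we set $K(p,p)=0$. Expanding $a^{-1}c=(a^{-1}b)(b^{-1}c)$ gives
\begin{equation}\label{e:cocycle}
Z(a,c)=Z(a,b)+Z(b,c)+\tfrac12\bigl(\pi(b)-\pi(a)\bigr)\wedge\bigl(\pi(c)-\pi(b)\bigr),
\end{equation}
and consequently
\begin{equation}\label{e:Zlip}
|Z(a,c)-Z(b,c)|\leq d(a,b)\bigl(d(a,b)+d(b,c)\bigr).
\end{equation}

Left translations and rotations about the $z$-axis preserve $d$ and $Z$. The dilation $\delta_r(x,y,z)=(rx,ry,r^2z)$ multiplies distances by $r$. The volume of a ball of radius $r$ is a fixed multiple of $r^4$, so an $r$-separated subset of a ball of radius $\lambda r$ has cardinality bounded in terms of $\lambda$ alone.

Any two points $p,q$ are joined by a path of length at most $5d(p,q)$, which we call a \emph{link}. Indeed, one can go from $0$ to $(x,y,0)$ along a segment, and from there to $(x,y,z)$ along four horizontal segments which project to a square of side $|z|^{1/2}$.

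A \emph{continuum} is a nonempty compact connected set, and its \emph{length} is its $\ha^1$-measure. We use the following classical facts; see \cite{AO} for the first three and \cite[2.10.25]{Fe} for the last.
\begin{itemize}
\item[(C1)] Two distinct points of a path connected set are joined in it by an injective path. If the image of an injective path has finite length, then it has an arclength parametrization $\gamma$, and $\ha^1(\gamma(F))=|F|$ for Borel sets $F$.
\item[(C2)] A continuum $\Gamma$ of finite length is the image of a closed $1$-Lipschitz path $\gamma$ with $|\gamma^{-1}(U)|\leq2\ha^1(\Gamma\cap U)$ for Borel sets $U$.
\item[(C3)] (Blaschke, Go{\l}\k{a}b) A sequence of continua in a fixed ball has a subsequence converging in the Hausdorff metric to a continuum, and length is lower semicontinuous under this convergence.
\item[(C4)] (Eilenberg) If $\Gamma$ is closed, $x\in\He$ and $r>0$, then
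$$\int_0^r\#\{y\in\Gamma:d(x,y)=\rho\}\,d\rho\leq\ha^1(\Gamma\cap B(x,r)).$$
\end{itemize}
By (C4), a closed connected set satisfies the lower bound in Definition \ref{d:regular} with $\xi=1/2$.

We write $a\lesssim b$ for $a\leq Cb$. The constant $C$ may change from line to line and depends only on the constants in the hypotheses. Further dependence is shown by a subscript.

\section{Necessary conditions}

We begin with a square function estimate which holds for every Lipschitz path.

\begin{lemma}\label{l:path}
Let $\gamma:\R\to\He$ be $1$-Lipschitz, and constant on $(-\infty,0]$ and on $[\ell,\infty)$. Put
$$a(s,h)=h^{-2}\max\{|Z(\gamma(u),\gamma(v))|:u,v\in[s-h,s+h]\}.$$
Then
$$\int_\R\int_0^\infty a(s,h)^2\,\frac{dh}{h}\,ds\lesssim\ell.$$
\end{lemma}

\begin{proof}
Let $w=\pi\circ\gamma$. Let $e(s,h)$ be the uniform distance on $[s-h,s+h]$ between $w$ and the affine map which agrees with $w$ at $s\pm h$. Denote the slope of this map by $b\in\R^2$, so that $|b|\leq1$. Fix $u<v$ in $[s-h,s+h]$ and write $w(t)-w(u)=(t-u)b+g(t)$. Then $g(u)=0$, and any two values of $g$ on $[u,v]$ differ by at most $2e(s,h)$.

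By \eqref{e:cocycle} and the bound $|Z(\gamma(t),\gamma(t'))|\leq|t-t'|^2$, the function $t\mapsto2Z(\gamma(u),\gamma(t))$ is locally Lipschitz, and almost everywhere its derivative is
$$(w(t)-w(u))\wedge w'(t)=(t-u)\,b\wedge g'(t)+g(t)\wedge w'(t).$$
Integrating the first term by parts gives
$$2Z(\gamma(u),\gamma(v))=\int_u^v\bigl[b\wedge(g(v)-g(t))+g(t)\wedge w'(t)\bigr]\,dt.$$
Hence $a(s,h)\leq4e(s,h)/h$. Writing $\|\cdot\|$ for the norm of $L^2(h^{-3}\,dh\,ds)$, it remains to show that
\begin{equation}\label{e:dorronsoro}
\|e\|^2\lesssim\ell.
\end{equation}

Let $D(s,h)=|w(s)-\frac12(w(s-h)+w(s+h))|$. Since
$$D(s,h)=\frac12\Bigl|\int_0^h\bigl(w'(s+t)-w'(s-t)\bigr)\,dt\Bigr|,$$
Plancherel's theorem gives
$$\|D\|^2=\|w'\|_{L^2(\R)}^2\int_0^\infty\frac{(1-\cos t)^2}{t^3}\,dt\lesssim\ell.$$
Bisecting the interval, we have $e(s,h)\leq D(s,h)+\max_\pm e(s\pm h/2,h/2)$. We iterate this inequality. The remainder tends to zero because $e(s,h)\leq2h$, so $e\leq\sum_{k\geq0}D_k$, where $D_k(s,h)$ is the maximum of $D(s',2^{-k}h)$ over the midpoints $s'$ of the $2^k$ equal subintervals of $[s-h,s+h]$. Bounding the maximum of the squares by their sum and changing variables, we get $\|D_k\|^2\leq2^k4^{-k}\|D\|^2$. Now \eqref{e:dorronsoro} follows from the triangle inequality.
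\end{proof}

For the rest of this section $\Gamma$ is a $1$-regular curve and $\mu=\ha^1|_\Gamma$. For $x\in\Gamma$ define
$$\omega(x,r)=r^{-2}\max_{p,q\in\Gamma\cap B(x,r)}|Z(p,q)|,\qquad J(x,R)=\int_0^R\omega(x,r)^2\,\frac{dr}{r}.$$
The function $\omega$ is upper semicontinuous, so both functions are Borel.

\begin{lemma}\label{l:portion}
There is a constant $C_1$ such that for all distinct $p,q\in\Gamma$, with $R=d(p,q)$,
$$\mu\bigl(\{x\in\Gamma\cap B(p,R):J(x,4R)\leq C_1\}\bigr)\geq R/8.$$
\end{lemma}

\begin{proof}
Follow an injective path in $\Gamma$ from $p$ to $q$ until its distance from $p$ first equals $R$. This arc lies in $B(p,R)$, so its length $\ell$ satisfies $R\leq\ell\lesssim R$. Let $\gamma:[0,\ell]\to\Gamma$ be its arclength parametrization, extended to $\R$ by constants. Put
$$c=\frac{R}{2\ell},\qquad\phi(t)=d(p,\gamma(t))-ct,\qquad F=\Bigl\{t\in[0,\ell]:\phi(t)=\max_{[0,t]}\phi\Bigr\}.$$
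The set $F$ is compact. As $\phi(0)=0$ and $\phi(\ell)=R/2$, each value in $[0,R/2]$ is attained by $\phi$ on $[0,\ell]$, and the first time this happens belongs to $F$. Since $\phi$ is $2$-Lipschitz, $G=\gamma(F)$ has measure $\mu(G)=|F|\geq R/4$. For $s<t$ in $F$ we have $\phi(s)\leq\phi(t)$, and so
\begin{equation}\label{e:bilip}
d(\gamma(s),\gamma(t))\geq d(p,\gamma(t))-d(p,\gamma(s))\geq c(t-s).
\end{equation}
By Chebyshev's inequality it suffices to prove that $\int_GJ(x,4R)\,d\mu(x)\lesssim R$.

Let $\rho(y)=\dist(y,G)$. For $x=\gamma(s)$ with $s\in F$, let $\sigma(x,r)\leq r$ be the maximum of $\rho$ on $\Gamma\cap B(x,r)$. If two points of $\Gamma\cap B(x,r)$ are replaced by nearest points of $G$, then by \eqref{e:Zlip} the value of $Z$ changes by at most $Cr\sigma(x,r)$. The new points lie in $B(x,2r)$, so by \eqref{e:bilip} their parameters are within $2r/c$ of $s$. As $c\gtrsim1$, we obtain
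$$\omega(x,r)\lesssim a(s,2r/c)+\frac{\sigma(x,r)}{r}.$$
By Lemma \ref{l:path}, the first term contributes at most $C\ell\lesssim R$ to $\int_GJ(x,4R)\,d\mu(x)$.

For the second term, note that $\rho\geq\sigma(x,r)/2$ on the ball of radius $\sigma(x,r)/2$ about a point where the maximum is attained. Lower regularity therefore gives $\sigma(x,r)^2\lesssim\int_{B(x,2r)}\rho\,d\mu$. By Fubini's theorem,
$$\int_G\int_0^{4R}\sigma(x,r)^2\,\frac{dr}{r^3}\,d\mu(x)\lesssim\int_{B(p,9R)\stm G}\int_G\frac{\rho(y)}{d(x,y)^2}\,d\mu(x)\,d\mu(y).$$
Here $d(x,y)\geq\rho(y)$, so upper regularity on dyadic annuli about $y$ shows that the inner integral is at most $C$. The right side is thus at most $C\mu(B(p,9R))\lesssim R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necesthm}]
Let $\Gamma$ be a $1$-regular curve containing $E$. Take distinct $p,q\in\Gamma$ and let $R=d(p,q)$. If $x$ belongs to the set in Lemma \ref{l:portion} and $2R\leq r\leq4R$, then
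$$p,q\in B(x,r),\qquad J(x,r)\leq C_1,\qquad K(p,q)\lesssim\frac{\omega(x,r)^2}{r}.$$
These pairs $(x,r)$ have measure at least $1/32$ with respect to $r^{-2}\,dr\,d\mu(x)$. Averaging over them, and writing $I_x=\{r>0:J(x,r)\leq C_1\}$, we find that
\begin{equation}\label{e:domination}
K(p,q)\lesssim\int_\Gamma\int_{I_x}\frac{\chi_{B(x,r)}(p)}{r}\,\frac{\chi_{B(x,r)}(q)}{r}\,\omega(x,r)^2\,\frac{dr}{r}\,d\mu(x).
\end{equation}
The set $I_x$ is empty or an interval with left endpoint $0$, so $\int_{I_x}\omega(x,r)^2\,dr/r\leq C_1$ by the definition of $J$.

The maximal operator $\cM f(x)=\sup_{r>0}r^{-1}\int_{B(x,r)}|f|\,d\mu$ is bounded in $L^2(\mu)$, by the regularity of $\mu$ and the Hardy--Littlewood theorem \cite[Chapter 2]{He}. Integrating \eqref{e:domination} against $|f(q)||g(p)|$ now gives
\begin{equation}\label{e:form}
\iint K(p,q)|f(q)||g(p)|\,d\mu(q)\,d\mu(p)\lesssim\int\cM f\,\cM g\,d\mu\lesssim\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}.
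\end{equation}
Since $0\leq k_m\leq k_4$ for $m\geq4$, the theorem follows by taking $f$ and $g$ to vanish outside $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pvcor}]
By \eqref{e:form} and duality, the function $p\mapsto\int_EK(p,q)|f(q)|\,d\mu(q)$ has norm at most $C\|f\|_{L^2(E)}$ in $L^2(E)$. Wherever it is finite, $T_m^\ve f(p)$ converges by dominated convergence, and the modulus of the limit is bounded by this function.
\end{proof}

\section{Sufficient conditions}

We first check that a finite set on which $\Omega$ is small is almost isometric to a subset of the line.

\begin{lemma}\label{l:line}
Let $Y$ be an $r$-separated subset of a ball of radius $\lambda r$. Let $\theta$ be the maximum of $\Omega(p,q)^4$ over distinct $p,q\in Y$, with $\theta=0$ if there is no such pair. Then there is a map $t:Y\to\R$ such that
$$0\leq d(p,q)-|t(p)-t(q)|\lesssim_\lambda\theta r,\qquad p,q\in Y.$$
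\end{lemma}

\begin{proof}
If $\#Y\leq1$ or $\theta>1/2$, take $t=0$. Otherwise, after a translation and a rotation, $Y$ contains $0$ and another point $b=(b_1,0,b_3)$. We have $b_1^4\geq(1-\theta)N(b)^4\geq r^4/2$, and $|Z(p,q)|\lesssim_\lambda\theta^{1/2}r^2$ for all $p,q\in Y$. For $p=(p_1,p_2,p_3)\in Y$, identity \eqref{e:cocycle} reads
$$\tfrac12b_1p_2=Z(0,p)-Z(0,b)-Z(b,p),$$
so $|p_2|\lesssim_\lambda\theta^{1/2}r$. With $t(p)=p_1$ it follows that
$$0\leq d(p,q)^4-|t(p)-t(q)|^4\lesssim_\lambda\theta r^4.$$
For $p\neq q$ we conclude by dividing by $d(p,q)^3\geq r^3$.
\end{proof}

For $s>0$, define the \emph{$s$-cost} of an edge $ab$ between two points of $\He$ to be
$$d(a,b)+\min\{d(a,b),s\}.$$
For a nonempty finite set $X\subset\He$, let $W_s(X)$ be the least total $s$-cost of a connected graph with vertex set $X$. The next lemma is the main step of the proof.

\begin{lemma}\label{l:tree}
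There are absolute constants $M$ and $C$ with the following property. Let $X\subset Y\subset\He$ be nonempty finite sets such that $Y$ is $r$-separated and each point of $Y$ is within distance $11r$ of $X$. Then
\begin{equation}\label{e:tree}
W_{Mr}(Y)\leq W_{2Mr}(X)+Mr+Cr\sum_{\substack{p,q\in Y\\0<d(p,q)\leq4Mr}}\Omega(p,q)^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $C_0$ bound the cardinality of $r$-separated subsets of balls of radius $11r$, and put $M=44C_0$. For $x\in X$, the set $Y_x=Y\cap B(x,2Mr)$ has boundedly many points. Lemma \ref{l:line} gives a map $t_x:Y_x\to\R$ such that
$$|t_x(p)-t_x(q)|\leq d(p,q)\leq|t_x(p)-t_x(q)|+\eta_xr,\qquad p,q\in Y_x,$$
where $\eta_x$ is a constant multiple of the maximum of $\Omega^4$ over pairs in $Y_x$. Each pair belongs to boundedly many sets $Y_x$, so $\eta=\sum_{x\in X}\eta_x$ is at most a constant times the sum in \eqref{e:tree}.

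Call $x$ \emph{flat} if $\eta_x<1/2$. At most $2\eta$ points of $X$ are not flat. If $x$ is flat then $t_x$ is injective, and we use it to order $Y_x$. If $y$ lies strictly between $a$ and $b$ in this order, then
\begin{equation}\label{e:between}
d(a,b)\geq d(a,y)+d(y,b)-2\eta_xr>\max\{d(a,y),d(y,b)\}.
\end{equation}

Take a graph realizing $W_{2Mr}(X)$. It is a tree. Call an edge $ab$ of this tree \emph{short} if $d(a,b)\leq2Mr$, and \emph{long} otherwise. Let $n$ be the number of long edges, and let $\deg x\lesssim1$ be the number of \emph{short} edges at $x$. We build a connected graph on $Y$ in three steps, comparing its $Mr$-cost with the $2Mr$-cost of the tree.

\emph{Step 1.} Keep the long edges. Their total cost drops by $nMr$.

\emph{Step 2.} Replace each short edge $ab$ by a path which visits, in order of increasing $t_a$, all points of
$$L(a,b)=\bigl\{y\in Y:\max\{d(a,y),d(y,b)\}\leq d(a,b)\bigr\}\subset Y_a.$$
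This set contains $a$ and $b$. If $a$ is flat, then by \eqref{e:between} they are the two ends of the path, so its length is at most $d(a,b)+C\eta_ar$. If $a$ is not flat the same bound holds, because the path has length at most $Cr$. The old edge cost exactly $2d(a,b)$, and the path costs at most twice its length. So this step raises the cost by at most $C\eta r$.

\emph{Step 3.} Join each point of $Y\stm X$ not used in Step 2 to a nearest point of $X$. Each $x\in X$ receives at most $C_0$ new edges, each of cost at most $22r$. We claim that at most $2(n+1)+C\eta$ points of $X$ receive any.

Suppose that $x$ is flat, and that $xa$ and $xb$ are two short edges. If $a$ were between $x$ and $b$, then by \eqref{e:between} replacing $xb$ with $ab$ would give a cheaper tree. Likewise $b$ is not between $x$ and $a$, so $a$ and $b$ are on opposite sides of $x$. In particular $\deg x\leq2$.

Suppose in addition that $\deg x=2$, and let $y\in Y\stm X$ have $x$ as a nearest point in $X$. Then $y\in Y_x$, and there is a short edge $xa$ with $a$ and $y$ on the same side of $x$. The point $a$ is not between $x$ and $y$, since \eqref{e:between} would give $d(y,a)<d(y,x)$. Hence $y$ is between $x$ and $a$, and $y\in L(x,a)$ by \eqref{e:between}. Thus a flat point of degree $2$ receives no edge in Step 3.

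There are $\#X-1-n$ short edges, so
$$\sum_{x\in X}(2-\deg x)=2(n+1).$$
Flat points contribute nonnegative terms, and all other points together contribute at least $-C\eta$. Therefore at most $2(n+1)+C\eta$ flat points have degree less than $2$. Adding the points which are not flat proves the claim.

The resulting graph on $Y$ is connected. Since $M=44C_0$,
\begin{align*}
W_{Mr}(Y)-W_{2Mr}(X)&\leq-nMr+C\eta r+22C_0r\bigl(2(n+1)+C\eta\bigr)\\
&\leq Mr+C\eta r.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:continuum}
Let $E$ be $1$-regular, let $\mu=\ha^1|_E$, and suppose that
\begin{equation}\label{e:energy}
\int_{B(x,R)}\int_{B(x,R)}K(p,q)\,d\mu(p)\,d\mu(q)\lesssim R,\qquad x\in E,\quad R>0.
\end{equation}
Then there is a constant $A$ such that every nonempty bounded set $S\subset E$ lies in a continuum of length at most $A\diam S$.
\end{proposition}

\begin{proof}
We may assume that $R=\diam S>0$. Let $B$ be a ball of radius $2R$ centered in $S$. For $k\geq0$ put $r_k=2^{-k}R$, and fix a maximal $3r_k$-separated set $V_k\subset S$. Choose independent random points $P_{k,v}\in E$, for $k\geq0$ and $v\in V_k$, where $P_{k,v}$ is distributed according to the normalized restriction of $\mu$ to $B(v,r_k)$.

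Let $X_0$ consist of the single point $P_{0,v}$. For $k\geq1$, obtain $X_k$ by adding to $X_{k-1}$ those points $P_{k,v}$ whose distance from $X_{k-1}$ is at least $r_k$. Then $X_k$ is $r_k$-separated, and each point of $S$ is within $5r_k$ of $X_k$. Hence each point of $X_k$ is within $r_k+5r_{k-1}=11r_k$ of $X_{k-1}$. As $W_{Mr_0}(X_0)=0$, Lemma \ref{l:tree} gives for every $k$
\begin{equation}\label{e:telescope}
W_{Mr_k}(X_k)\leq MR+C\sum_{j\geq1}\Theta_j,\qquad\Theta_j=r_j\sum_{\substack{p,q\in X_j\\0<d(p,q)\leq4Mr_j}}\Omega(p,q)^4.
\end{equation}

For fixed $i$ the balls $B(v,r_i)$, $v\in V_i$, are disjoint and have measure at least $\xi r_i$. So the distributions of all the points $P_{i,v}$ with $i\leq j$ add up to at most
$$\sum_{i\leq j}(\xi r_i)^{-1}\mu|_B\leq2(\xi r_j)^{-1}\mu|_B.$$
Distinct points of $X_j$ have distinct indices $(i,v)$. Bounding $\Theta_j$ by the corresponding sum over all pairs of distinct indices, and using independence, we get
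$$\mathbb{E}\,\Theta_j\lesssim\frac1{r_j}\iint_{\{p,q\in B\,:\,0<d(p,q)\leq4Mr_j\}}\Omega(p,q)^4\,d\mu(p)\,d\mu(q).$$
The sum of $1/r_j$ over those $j$ with $4Mr_j\geq d(p,q)$ is at most $8M/d(p,q)$. Thus, by \eqref{e:energy},
$$\mathbb{E}\sum_{j\geq1}\Theta_j\lesssim\int_B\int_BK(p,q)\,d\mu(p)\,d\mu(q)\lesssim R.$$

Fix an outcome with $\sum_j\Theta_j\lesssim R$. By \eqref{e:telescope}, replacing the edges of an optimal graph with links gives a continuum of length at most $CR$ containing $X_k$. By (C3), a subsequence of these continua converges to a continuum of length at most $CR$, and the limit contains $S$.
\end{proof}

It remains to make the continuum regular. For this it is enough to take a shortest one.

\begin{lemma}\label{l:minimal}
Let $S\subset\He$ be nonempty and bounded, and suppose that every nonempty $S'\subset S$ lies in a continuum of length at most $A\diam S'$. Then $S$ lies in a continuum $\Gamma$ of length at most $A\diam S$ such that
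$$\ha^1(\Gamma\cap B(x,r))\lesssim_Ar,\qquad x\in\He,\quad r>0.$$
\end{lemma}

\begin{proof}
By (C3) there is a shortest continuum $\Gamma$ containing $S$. Fix $x$ and put $f(r)=\ha^1(\Gamma\cap B(x,r))$. We claim that
\begin{equation}\label{e:iterate}
f(r)\leq Cr+\tfrac14f(2r),\qquad r>0,
\end{equation}
where $C$ depends only on $A$. As $f$ is bounded, iteration then gives $f(r)\leq2Cr$.

To prove \eqref{e:iterate}, we may assume that $\Gamma$ meets $B(x,r)$. By (C4) there is $\rho\in(r,2r)$ such that $P=\{y\in\Gamma:d(x,y)=\rho\}$ has at most $f(2r)/r$ points. Let $V$ be a maximal $r/20$-separated subset of $B(x,2r)$. Link $x$ to each point of $V$, and link each point of $P$ to a nearest point of $V$. If $S$ meets $B(x,2r)$, add a continuum of length at most $4Ar$ containing $S\cap B(x,2r)$, and a link from a point of $S\cap B(x,2r)$ to $x$. The union is a continuum $G$ with
$$\ha^1(G)\leq Cr+\frac r4\,\#P\leq Cr+\tfrac14f(2r).$$

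The compact set $\Gamma'=G\cup\{y\in\Gamma:d(x,y)\geq\rho\}$ contains $S$, and it is connected. Indeed, let $Q$ be an open and closed subset of $\Gamma'$ which misses $G$. Since $P\subset G$, we have $Q\subset\Gamma\stm B(x,\rho)$. So $Q$ is a proper open and closed subset of $\Gamma$, and must be empty. Minimality now gives
$$\ha^1(\Gamma)\leq\ha^1(\Gamma')\leq\ha^1(\Gamma)-f(r)+\ha^1(G),$$
which implies \eqref{e:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suffthm}]
Let $\mu=\ha^1|_E$. For $B=B(x,R)$ with $x\in E$, the hypothesis gives $\langle T_m^\ve\chi_B,\chi_B\rangle\lesssim\mu(B)\lesssim R$. Since $k_4\leq k_m$, letting $\ve\to0$ yields \eqref{e:energy}. Let $A$ be the constant of Proposition \ref{p:continuum}. If $E$ is bounded, apply Lemma \ref{l:minimal} with $S=E$. The resulting continuum is a $1$-regular curve by (C2) and (C4).

If $E$ is unbounded, we chain such continua together. Put $c=1/(4A+40)$. The shell $\{1\leq N\leq2\}$ is compact and connected. Hence it contains points $v_0,\dots,v_n$, with $v_n=\delta_2(v_0)$ and $d(v_i,v_{i+1})\leq c$, such that the balls $B(v_i,c)$, $0\leq i<n$, cover it. Extend the sequence to $i\in\Z$ by $v_{i+n}=\delta_2(v_i)$. The balls $B_i=B(v_i,cN(v_i))$ then cover $\He\stm\{0\}$, and $v_{i+1}\in B_i$.

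The set $(E\cap B_i)\cup\{v_i,v_{i+1}\}$ satisfies the hypothesis of Lemma \ref{l:minimal} with constant $A+10$, because the two extra points need at most two links. The lemma gives a continuum $\Gamma_i$ containing this set, of length at most $N(v_i)/2$. In particular $\Gamma_i\subset B(v_i,N(v_i)/2)$. Therefore
$$\Gamma=\{0\}\cup\bigcup_{i\in\Z}\Gamma_i$$
is closed and connected, and it contains $E$.

Consider a ball $B(x,r)$. The continua $\Gamma_i$ with $N(v_i)\leq8r$ have total length at most $Cr$, by summing a geometric series. If $N(v_i)>8r$ and $\Gamma_i$ meets $B(x,r)$, then $\frac38N(v_i)\leq N(x)\leq\frac{13}8N(v_i)$. This holds for boundedly many $i$, and each of them contributes at most $Cr$ by Lemma \ref{l:minimal}. Thus
\begin{equation}\label{e:upper}
\sum_{i\in\Z}\ha^1(\Gamma_i\cap B(x,r))\lesssim r,
\end{equation}
and together with (C4) this shows that $\Gamma$ is $1$-regular.

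Finally, traverse $\Gamma_i$ by going once around the closed path of (C2), starting at $v_i$, and then continuing along it to $v_{i+1}$. This takes time at most $4\ha^1(\Gamma_i)$, which is summable over $i\leq0$, and at least $d(v_i,v_{i+1})$, which is not summable over $i\geq0$. Concatenating these paths gives a $1$-Lipschitz map $\gamma$ from $[0,\infty)$ onto $\Gamma$, with $\gamma(0)=0$. So $\Gamma$ is a $1$-regular curve.
\end{proof}

\begin{remark}\label{r:param}
Regular curves are sometimes defined as Lipschitz maps $\gamma$ on a closed interval such that $|\gamma^{-1}(B(x,r))|\lesssim r$ for all balls. Both theorems hold with this definition too. The image of such a map is a $1$-regular curve in the sense of Definition \ref{d:regular}. Conversely, the parametrizations constructed above have this property by (C2), Lemma \ref{l:minimal} and \eqref{e:upper}.
\end{remark}

\end{document}
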